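\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{q}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mx}{M_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Flexibility and Universality of the Pressure Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko and Quas, and later Hou, Lin and Tian, realized prescribed convex functions of finitely many variables as pressure functions on shifts of finite type. We determine the exact cost of such a realization: the distance from a given potential $\Phi$ to the set of potentials with pressure function $F$ equals $\sup_{t\ne0}|P_{\rm top}(t\cdot\Phi)-F(t)|/|t|$. This holds for every map or amenable group action whose entropy is upper semi-continuous and whose ergodic measures, paired with their entropies, are dense in the region under the graph of the entropy. We prove a converse and classify these systems. In particular, if two of them have equal entropy and unique measures of maximal entropy, then their simplices of invariant measures are isomorphic by a map preserving entropy. We also realize functions on arbitrary separable Banach spaces, and show that a system with upper semi-continuous entropy realizes all admissible functions as soon as it realizes one explicit function of two variables. Finally, we find exactly how the number of ergodic equilibrium states can depend on the parameter when the pressure is strictly convex and differentiable.
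\end{abstract}

\maketitle

\section{Overview}

Katok's flexibility program \cite{BKRH,EK} asks whether the evident constraints on a dynamical invariant are the only ones. Kucherenko and Quas \cite{KQ} brought the topological pressure into this program. They considered convex Lipschitz functions on an orthant $(\alpha,\infty)^m$, $\alpha>0$, whose supporting hyperplanes have bounded nonnegative vertical intercepts, and showed that each is the pressure function of $m$ continuous potentials on some full shift. They asked what happens when the shift is given in advance and the domain is all of $\R^m$.

Hou, Lin and Tian \cite{HLT} answered this question. On a transitive two-sided shift of finite type, the only further constraints are the value at the origin and differentiability there. For $m=1$ they obtained the same conclusion for a wider class of systems, including $\beta$-shifts and transitive Anosov diffeomorphisms. To our knowledge these are the strongest earlier results. They leave open how far one must move a given potential to reach a prescribed pressure function, which systems are flexible in several parameters, and whether the number of parameters has to be finite. We address these three problems.

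Throughout, a \emph{system} $(X,T)$ is a continuous map, or a continuous action of a countably infinite amenable group, on a compact metric space. Its topological entropy is denoted by $c$, and we assume $0<c<\infty$. Let $M=M(X)$ be the simplex of invariant probability measures, $h\colon M\to[0,c]$ the entropy, and $\Mx=\{h=c\}$. The \emph{pressure function} of $\Phi\in C(X,\R^m)$ is
$$
P_\Phi(t)=P_{\rm top}(t\cdot\Phi)=\sup_{\mu\in M}\Big\{h(\mu)+t\cdot\int\Phi\,d\mu\Big\},\qquad t\in\R^m .
$$
It belongs to the class $\cC_m$ of convex functions $F\colon\R^m\to\R$ with $F(0)=c$ all of whose supporting hyperplanes have nonnegative vertical intercepts. We call $F\in\cC_m$ \emph{admissible}, and write $F\in\cA_m$, if it is differentiable at $0$. When $h$ is upper semi-continuous and $\Mx$ is a point, every pressure function is admissible.

Fix any norm $|\cdot|$ on $\R^m$, with dual norm $|\cdot|_*$, and write $\|\cdot\|$ for the corresponding supremum norm. We equip $\cC_m$ with the metric
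$$
\rho(F,G)=\sup_{t\neq0}\frac{|F(t)-G(t)|}{|t|_*}.
$$
Clearly $\rho(P_\Phi,P_\Psi)\le\|\Phi-\Psi\|$. We show that this inequality is the only obstacle to changing a pressure function by a perturbation of given size.

Call a system \emph{entropy-Poulsen} if $h$ is upper semi-continuous and the points $(h(\nu),\nu)$ with $\nu$ ergodic are dense in
$$
\Hyp(h)=\{(s,\mu):\mu\in M,\ 0\le s\le h(\mu)\}.
$$
Examples are transitive sofic shifts of positive entropy, $\beta$-shifts, transitive Anosov diffeomorphisms, ergodic toral automorphisms and full shifts over $\Z^d$ (see Example \ref{ex:systems}). Here is our main theorem.

\begin{thm}\label{thm:main}
Let $(X,T)$ be entropy-Poulsen and let $m\ge1$.
\begin{enumerate}[(i)]
\item Every $F\in\cA_m$ is a pressure function, and for every $\Phi\in C(X,\R^m)$,
\begin{equation}\label{eq:main}
\inf\{\|\Psi-\Phi\|:P_\Psi=F\}=\rho(P_\Phi,F).
\end{equation}
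\item A function $F\colon\R^m\to\R$ is a pressure function if and only if $F\in\cC_m$ and the subdifferential $\partial F(0)$ is a continuous affine image of $\Mx$.
\end{enumerate}
\end{thm}

For instance, if there are exactly $k$ ergodic measures of maximal entropy, the last condition says that $\partial F(0)$ is a polytope with at most $k$ vertices. Formula \eqref{eq:main} appears to be new even for one potential on $\{0,1\}^\Z$.

The hypothesis on the system is dictated by the conclusion. To state this for an arbitrary system, let $\bar h$ be the upper semi-continuous envelope of $h$. Replacing $h$ by $\bar h$ does not change the pressure.

\begin{thm}\label{thm:class}
For an arbitrary system the following are equivalent.
\begin{enumerate}[(a)]
\item For every $m$, the map $\Phi\mapsto P_\Phi$ takes its values in $\cA_m$ and is an open map from $C(X,\R^m)$ to $(\cA_m,\rho)$.
\item The function $\bar h$ is affine and has a unique maximizer, and the points $(\bar h(\nu),\nu)$ with $\nu$ ergodic are dense in $\Hyp(\bar h)$.
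\item There is an affine homeomorphism $J\colon M\to M(\{0,1\}^\Z)$ with $h(J\mu)/\log2=\bar h(\mu)/c$ for all $\mu$.
\end{enumerate}
Moreover, the simplices of two entropy-Poulsen systems are affinely homeomorphic by a map preserving entropy if and only if the systems have equal topological entropy and affinely homeomorphic faces $\Mx$.
\end{thm}

This is a counterpart, with entropy, of the uniqueness of the Poulsen simplex proved by Lindenstrauss, Olsen and Sternfeld \cite{LOS}. The homeomorphism induces a linear isometry between the spaces of potentials, taken modulo functions with zero integral against all invariant measures. That isometry preserves pressure and matches equilibrium states. In this sense the thermodynamic formalism of continuous potentials is the same on $\{0,1\}^\Z$ and on $\{0,1\}^{\Z^3}$.

If we ask only for realization, and not for \eqref{eq:main}, both the class of systems and the parameter space can be enlarged. A function on a real Banach space is \emph{admissible} if it is continuous and convex, has value $c$ and is G\^ateaux differentiable at $0$, and its supporting hyperplanes have nonnegative vertical intercepts.

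\begin{thm}\label{thm:banach}
For a system with upper semi-continuous entropy the following are equivalent.
\begin{enumerate}[(a)]
\item The function $\sqrt{c^2+t_1^2+t_2^2}$ is a pressure function.
\item For every separable Banach space $B$, every admissible $F\colon B\to\R$ and every $\eps>0$, there is a linear operator $\Phi\colon B\to C(X)$ with $\|\Phi\|\le(1+\eps)\Lip(F)$ such that $P_{\rm top}(\Phi t)=F(t)$ for all $t\in B$.
\end{enumerate}
Both hold if the system has entropy-Poulsen subsystems with entropies arbitrarily close to $c$.
\end{thm}

The last statement covers all entropy-Poulsen systems. It also covers every $C^\infty$ diffeomorphism of a closed surface with positive entropy, since there $h$ is upper semi-continuous \cite{Ne} and $c$ is approximated by entropies of horseshoes \cite{Ka}, \cite[Supplement]{KH}. If such a diffeomorphism is transitive, its measure of maximal entropy is unique \cite{BCS}, so its pressure functions are exactly the admissible ones. One cannot take $\eps=0$ in (b), and no admissible function of one variable can serve in (a); see Remarks \ref{rem:attain} and \ref{rem:one}.

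We describe the ideas of the proofs. We treat a potential as a continuous affine map on $M$. The inequality $P_\Phi\le F$ then confines the value at $\mu$ to a convex set depending on $h(\mu)$, and Lazar's selection theorem provides maps obeying this constraint. This use of Lazar's theorem is due to Hou, Lin and Tian. They obtain equality by first constructing a compact family of ergodic measures with exactly prescribed entropies, and in several parameters this is where they need a shift of finite type. We instead prescribe the map at finitely many ergodic measures at a time, chosen where its current value is already close to the desired one. The resulting approximations converge, and we control the total distance travelled. That control drives a back-and-forth argument for Theorem \ref{thm:class}. For Theorem \ref{thm:banach} there is one more difficulty, which is to represent infinitely many affine functions by potentials in a bounded linear way. We overcome it by averaging over many time scales.

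Our last result concerns phase coexistence. For a strictly convex differentiable function on $(\alpha,\infty)$, Kucherenko and Quas \cite[Theorem 2]{KQ} could make the number of ergodic equilibrium states any upper semi-continuous function of $t$ with finitely many values. We give the necessary and sufficient condition.

\begin{thm}\label{thm:card}
Let $(X,T)$ be entropy-Poulsen with a unique measure of maximal entropy, and let $F\in\cA_m$.
\begin{enumerate}[(i)]
\item There is $\Phi$ with $P_\Phi=F$ such that $t\cdot\Phi$ has a unique equilibrium state whenever $F$ is differentiable at $t$.
\item Suppose that $F$ is strictly convex and differentiable, and let $N\colon\R^m\to\{1,2,\ldots,\infty\}$. There is $\Phi$ with $P_\Phi=F$ such that each $t\cdot\Phi$ has exactly $N(t)$ ergodic equilibrium states if and only if $N(0)=1$ and $\{N\ge k\}$ is an $F_\sigma$ set for every integer $k$.
\end{enumerate}
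\end{thm}

Sections \ref{sec:convex} and \ref{sec:simplices} collect the lemmas on convex functions and on simplices. Theorems \ref{thm:main}, \ref{thm:class}, \ref{thm:banach} and \ref{thm:card} are proved in Sections \ref{sec:main}, \ref{sec:class}, \ref{sec:banach} and \ref{sec:card} respectively. Section \ref{sec:future} lists what remains open.

\section{Convex analysis}\label{sec:convex}

Let $V$ be a Banach space. A \emph{body} is a compact convex set $S\subset[0,c]\times V$ which meets $\{c\}\times V$ and which contains $[0,s]\times\{v\}$ whenever it contains $(s,v)$. Its \emph{slices} $K_s=\{v:(s,v)\in S\}$, $0\le s\le c$, are nonempty compact convex sets, decreasing in $s$. For $F\in\cC_m$ put
\begin{equation}\label{eq:SF}
S(F)=\{(s,v): s\ge0\text{ and }s+v\cdot t\le F(t)\text{ for all }t\},
\end{equation}
and denote the slices of this set by $K_s(F)$. Note that $K_c(F)=\partial F(0)$.

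\begin{lem}\label{lem:dual}
The map $F\mapsto S(F)$ is an order-preserving bijection from $\cC_m$ to the set of bodies in $[0,c]\times\R^m$. Its inverse sends $S$ to $F_S(t)=\max_{(s,v)\in S}(s+v\cdot t)$. Furthermore, with $d_H$ the Hausdorff distance,
\begin{equation}\label{eq:rho}
\rho(F,G)=\sup_{0\le s\le c}d_H\big(K_s(F),K_s(G)\big).
\end{equation}
\end{lem}

\begin{proof}
The set $S(F)$ is closed and convex. It is bounded, since $s\le F(0)$ and $v\cdot t\le F(t)$ on the unit ball. It contains the intercept and slope of each supporting hyperplane. Hence it is a body and $F=F_{S(F)}$.

Given a body $S$, let $H(v)=\max\{s:(s,v)\in S\}$, with $H=-\infty$ outside $K_0$. This function is concave and upper semi-continuous, so $H(v)=\inf_t(F_S(t)-v\cdot t)$ by the Fenchel--Moreau theorem. A supporting hyperplane of $F_S$ with slope $v$ therefore has intercept $H(v)$, which is finite and thus nonnegative. So $F_S\in\cC_m$, and the same formula gives $S(F_S)=S$.

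Finally, $G+r|\cdot|_*$ corresponds to the body $S(G)+\{(0,v):|v|\le r\}$. Thus $F\le G+r|\cdot|_*$ if and only if each $K_s(F)$ lies in the closed $r$-neighbourhood of $K_s(G)$. This proves \eqref{eq:rho}.
\end{proof}

\begin{lem}\label{lem:slices}
Let $S$ be a body, $v\in K_s$, and $s_n\in[0,c]$ with $\limsup s_n\le s$. Then there are $v_n\in K_{s_n}$ with $v_n\to v$. The map $s\mapsto K_s$ is continuous for $d_H$.
\end{lem}

\begin{proof}
Fix $w\in K_c$. Take $v_n=v$ if $s_n\le s$, and $v_n=v+\frac{s_n-s}{c-s}(w-v)$ otherwise. The second assertion follows from the first and the compactness of $S$.
\end{proof}

\begin{lem}\label{lem:approx}
For $F\in\cC_m$ and $\eps>0$ there is $\delta>0$ with the following property. If $G\in\cC_m$, $\partial G(0)=\partial F(0)$, and $F(t)-\delta(1+|t|_*)\le G(t)\le F(t)$ for all $t$, then $\rho(F,G)<\eps$.
\end{lem}

\begin{proof}
Let $\ell(t)=c+\max_{v\in\partial F(0)}v\cdot t$, so that $\ell\le G\le F$. The difference quotients of $F$ at $0$ decrease to the directional derivative $\ell-c$, uniformly on the unit sphere by Dini's theorem. So there is $\tau>0$ with $F(t)-\ell(t)\le\eps|t|_*/2$ for $|t|_*\le\tau$. Any $\delta$ with $\delta(1+1/\tau)<\eps$ will do.
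\end{proof}

\section{Entropy simplices}\label{sec:simplices}

By a \emph{simplex} we mean a metrizable Choquet simplex. We use the following standard facts \cite{Al,Ph}. A closed face of a simplex is a simplex, and the convex hull of two closed faces is a closed face. The \emph{join} (direct convex sum) of two simplices is a simplex containing them as disjoint closed faces. The probability measures on a compact metric space $E$ form a simplex $\Prob(E)$.

An \emph{entropy simplex} is a simplex $M$ together with an upper semi-continuous affine function $h\ge0$ whose maximum $c$ is positive. An \emph{isomorphism} is an affine homeomorphism preserving $h$. We define $\Mx$ and the entropy-Poulsen property as before, with extreme points in place of ergodic measures.

Let $\Aff(M,V)$ be the space of continuous affine maps from $M$ to $V$, and let $\Aff(M)=\Aff(M,\R)$. For $\pi\in\Aff(M,\R^m)$ put $P_\pi(t)=\max_M(h+t\cdot\pi)$. The image of $\Hyp(h)$ under $(s,\mu)\mapsto(s,\pi(\mu))$ is a body, so Lemma \ref{lem:dual} gives
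\begin{equation}\label{eq:slices}
P_\pi\in\cC_m,\qquad K_s(P_\pi)=\pi(\{h\ge s\}),\qquad\partial P_\pi(0)=\pi(\Mx).
\end{equation}
For this it is enough that $h$ be concave and upper semi-continuous.

Lazar's theorem \cite[Theorem 3.1]{La} reads as follows. \emph{Let $\Gamma$ be a lower semi-continuous map from a simplex to the nonempty closed convex subsets of a Fr\'echet space, such that
\begin{equation}\label{eq:Lazar}
\lambda\Gamma(\mu)+(1-\lambda)\Gamma(\nu)\subset\Gamma(\lambda\mu+(1-\lambda)\nu)\quad\text{for }0<\lambda<1.
\end{equation}
Then $\Gamma$ has a continuous affine selection.} Here lower semi-continuity means that if $\mu_n\to\mu$, each point of $\Gamma(\mu)$ is a limit of points $v_n\in\Gamma(\mu_n)$. The next lemma is a version of the realization principle of \cite{HLT} with control of the distance.

\begin{lem}\label{lem:select}
Let $(M,h)$ be an entropy simplex and $S\subset[0,c]\times V$ a body. Let $U\subset M$ be a closed set which is a union of faces. Let $\pi_0\colon U\to V$ be continuous, affine on each of these faces, and such that $\pi_0(\mu)\in K_{h(\mu)}$. Then $\pi_0$ extends to $\pi\in\Aff(M,V)$ with $\pi(\mu)\in K_{h(\mu)}$ for all $\mu\in M$.

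If $\theta\in\Aff(M,V)$ satisfies $\dist(\theta(\mu),K_{h(\mu)})<r$ on $M$ and $|\theta-\pi_0|<r$ on $U$, then we may also require $\|\pi-\theta\|\le r$.
\end{lem}

\begin{proof}
The first assertion is the second with $\theta=0$ and $r$ large. Let $\Gamma_0(\mu)$ be the closure of the nonempty set $\{v\in K_{h(\mu)}:|v-\theta(\mu)|<r\}$. It satisfies \eqref{eq:Lazar}, because $S$ is convex and $h,\theta$ are affine. It is lower semi-continuous by Lemma \ref{lem:slices} and the upper semi-continuity of $h$.

Put $\Gamma(\mu)=\{\pi_0(\mu)\}$ on $U$ and $\Gamma=\Gamma_0$ elsewhere. Since $U$ is closed and $\pi_0$ is a continuous selection of $\Gamma_0$ on $U$, the map $\Gamma$ is lower semi-continuous. If $\lambda\mu+(1-\lambda)\nu\in U$, then $\mu$ and $\nu$ lie in a face on which $\pi_0$ is affine, and \eqref{eq:Lazar} holds. Otherwise \eqref{eq:Lazar} follows from $\Gamma\subset\Gamma_0$. Now apply Lazar's theorem.
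\end{proof}

\begin{lem}\label{lem:avoid}
Let $(M,h)$ be entropy-Poulsen. Then $\Mx$ and each extreme point are proper closed faces. If $W$ is a finite union of proper closed faces, the points $(h(\nu),\nu)$ with $\nu\notin W$ extreme are dense in $\Hyp(h)$.
\end{lem}

\begin{proof}
The function $h$ takes values arbitrarily close to $0$, so it is not constant. This gives the first assertion. If $\cG$ is a proper closed face, then $\{(s,\mu)\in\Hyp(h):\mu\notin\cG\}$ is open in $\Hyp(h)$. It is dense, as one sees by taking convex combinations with any one of its points. A finite intersection of dense open sets is dense and open, and the lemma follows.
\end{proof}

We now return to dynamics. Let $\Lambda_n=\{0,\ldots,n-1\}$ and $T_g=T^g$ for a map, and let $(\Lambda_n)$ be a two-sided F\o lner sequence for a group action. Write
$$
A_n\Phi=\frac1{|\Lambda_n|}\sum_{g\in\Lambda_n}\Phi\circ T_g,\qquad\widehat\Phi(\mu)=\int\Phi\,d\mu .
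$$
Averaging does not change $\widehat\Phi$, and $\|(A_n\Phi)\circ T_g-A_n\Phi\|\to0$ for each $g$. Since limits of empirical measures are invariant,
\begin{equation}\label{eq:avg}
\max_{x\in X}\dist\big(A_n\Phi(x),\widehat\Phi(M)\big)\to0 .
\end{equation}
The following consequence is well known.

\begin{lem}\label{lem:potential}
If $\pi\in\Aff(M(X),\R^m)$ and $\|\pi\|<r$, then $\pi=\widehat\Phi$ for some $\Phi\in C(X,\R^m)$ with $\|\Phi\|<r$.
\end{lem}

\begin{proof}
The maps $\widehat\Phi$ are dense in $\Aff(M,\R^m)$ by \cite[Proposition 4.5]{Ph}. So $\pi=\sum_k\widehat\Phi_k$ with $\sum_k\|\widehat\Phi_k\|<r$. By \eqref{eq:avg}, after replacing each $\Phi_k$ by an average we have $\sum_k\|\Phi_k\|<r$. Let $\Phi=\sum_k\Phi_k$.
\end{proof}

\begin{example}\label{ex:systems}
The following systems are entropy-Poulsen whenever $0<c<\infty$:
\begin{enumerate}[(a)]
\item full shifts over $\Z^d$;
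\item asymptotically entropy expansive maps with the approximate product property;
\item transitive maps with shadowing and upper semi-continuous entropy.
\end{enumerate}
\end{example}

\begin{proof}
Entropy is upper semi-continuous in each case. For (b) and (c), Sun \cite{Su} and Li and Oprocha \cite[Corollary C]{LO} respectively proved that for every $s\in[0,c)$ the ergodic measures of entropy $s$ are residual in $\{h\ge s\}$. This implies the required density.

For (a) we recall the classical argument. Given $\mu$, tile $\Z^d$ by cubes of side $n$, fill the cubes independently according to the marginal of $\mu$, and average over translations. The resulting measures are ergodic, they converge to $\mu$, and their entropies converge to $h(\mu)$. If we instead fill all cubes with the same random pattern, we get measures of zero entropy converging to $\mu$. Given $s\le h(\mu)$, convex combinations of the latter with $\mu$ give measures of entropy $s$ near $\mu$. Apply the first construction to those.
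\end{proof}

\section{Main Theorem}\label{sec:main}

We prove a version of Theorem \ref{thm:main} in which the values on a face are prescribed as well. Let $\cG\supset\Mx$ be a closed convex subset of $M$. We say that $\pi_0\in\Aff(\cG,\R^m)$ is \emph{compatible} with $F\in\cC_m$ if
$$
\pi_0(\mu)\in K_{h(\mu)}(F)\ \text{ for }\mu\in\cG\qquad\text{and}\qquad\pi_0(\Mx)=\partial F(0).
$$
By \eqref{eq:slices}, this is necessary for $\pi_0$ to have an extension with pressure function $F$.

\begin{prop}\label{prop:main}
Let $(M,h)$ be entropy-Poulsen and $\cG\supset\Mx$ a proper closed face. Let $\pi_0\in\Aff(\cG,\R^m)$ be compatible with $F\in\cC_m$, and suppose that $\theta\in\Aff(M,\R^m)$ satisfies
\begin{equation}\label{eq:hyp}
\rho(P_\theta,F)<r\qquad\text{and}\qquad\max_{\cG}|\theta-\pi_0|<r.
\end{equation}
Then $\pi_0$ extends to $\pi\in\Aff(M,\R^m)$ with $P_\pi=F$ and $\|\pi-\theta\|<r$.
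\end{prop}

\begin{proof}
We first show that under \eqref{eq:hyp}, for every $\eps>0$, there is an extension $\theta'\in\Aff(M,\R^m)$ of $\pi_0$ with
\begin{equation}\label{eq:step}
\|\theta'-\theta\|\le r\qquad\text{and}\qquad\rho(P_{\theta'},F)<\eps.
\end{equation}
Take $\delta$ from Lemma \ref{lem:approx}. Choose finitely many points $(s_i,v_i)\in S(F)$ such that every point of $S(F)$ is within $\delta/2$ of one of them in both coordinates. By \eqref{eq:rho} and \eqref{eq:slices} there are $\mu_i\in M$ with $h(\mu_i)\ge s_i$ and $|\theta(\mu_i)-v_i|<r$.

The points $(s_i,\mu_i)$ lie in $\Hyp(h)$. We approximate them one after another using Lemma \ref{lem:avoid}, and apply Lemma \ref{lem:slices}. This yields distinct extreme points $\nu_i\notin\cG$ and vectors $w_i\in K_{h(\nu_i)}(F)$ such that
$$
|h(\nu_i)-s_i|<\delta/2,\qquad|w_i-v_i|<\delta/2,\qquad|\theta(\nu_i)-w_i|<r .
$$
Extend $\pi_0$ to $U=\cG\cup\{\nu_i\}_i$ by sending $\nu_i$ to $w_i$. For each $\mu\in M$ we have $\theta(\mu)\in K_{h(\mu)}(P_\theta)$, so $\dist(\theta(\mu),K_{h(\mu)}(F))<r$ by \eqref{eq:rho}. Lemma \ref{lem:select} now gives an extension $\theta'$ with $\|\theta'-\theta\|\le r$ and $P_{\theta'}\le F$. In addition,
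$$
P_{\theta'}(t)\ge\max_i\big(h(\nu_i)+w_i\cdot t\big)\ge F(t)-\delta(1+|t|_*),
$$
and $\partial P_{\theta'}(0)=\pi_0(\Mx)=\partial F(0)$. Lemma \ref{lem:approx} gives \eqref{eq:step}.

Next choose $r_0<r$ for which \eqref{eq:hyp} still holds, and $r_1,r_2,\ldots>0$ with $\sum_{n\ge0}r_n<r$. Put $\theta_0=\theta$. If $\theta_n$ satisfies \eqref{eq:hyp} with $r_n$, then \eqref{eq:step} provides an extension $\theta_{n+1}$ of the original map $\pi_0$ on $\cG$ with $\|\theta_{n+1}-\theta_n\|\le r_n$ and $\rho(P_{\theta_{n+1}},F)<r_{n+1}$. Thus $\theta_{n+1}$ satisfies \eqref{eq:hyp} with $r_{n+1}$. The uniform limit $\pi$ of the $\theta_n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $\ge$ in \eqref{eq:main} is immediate. Let $r>\rho(P_\Phi,F)$. Take $\cG=\Mx$, $\pi_0\equiv\nabla F(0)$ and $\theta=\widehat\Phi$. The second inequality in \eqref{eq:hyp} follows from \eqref{eq:rho} at $s=c$. Proposition \ref{prop:main} gives $\pi$ with $P_\pi=F$ and $\|\pi-\widehat\Phi\|<r$. By Lemma \ref{lem:potential}, $\pi-\widehat\Phi=\widehat\Xi$ with $\|\Xi\|<r$. Then $\Psi=\Phi+\Xi$ has pressure function $F$, which proves (i).

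In (ii), necessity is \eqref{eq:slices}. For sufficiency, apply Proposition \ref{prop:main} to the given surjection $\pi_0\colon\Mx\to\partial F(0)$, with $\theta=0$ and $r$ large, and then apply Lemma \ref{lem:potential}.
\end{proof}

\begin{rem}\label{rem:attain}
The infimum in \eqref{eq:main} need not be attained. On a full shift take $\Phi=0$ and $F(t)=\max\{c+t,0\}$, so that $\rho(P_0,F)=\Lip(F)=1$. If $P_\psi=F$, then $\psi$ has integral $1$ for the measure of maximal entropy, which is fully supported. So $\|\psi\|\le1$ would force $\psi\equiv1$, whose pressure function is not $F$. The same example excludes $\eps=0$ in Theorem \ref{thm:banach}.
\end{rem}

\section{Classification of entropy-Poulsen systems}\label{sec:class}

In the next definition and lemma, $h$ is only assumed to be nonnegative, concave and upper semi-continuous, and $\R^m$ carries the maximum norm. Let $\cG\supset\Mx$ be closed and convex. We call $(M,h,\cG)$ \emph{locally flexible} if for all $m$, $\theta\in\Aff(M,\R^m)$ and $\eps>0$ there is $r>0$ with the following property: whenever $\pi_0$ is compatible with $F\in\cC_m$ and \eqref{eq:hyp} holds, $\pi_0$ has an extension $\pi\in\Aff(M,\R^m)$ with $P_\pi=F$ and $\|\pi-\theta\|<\eps$. The triples in Proposition \ref{prop:main} are locally flexible. The proof below follows the back-and-forth scheme used for the Poulsen simplex in \cite{LOS}; see also \cite{KK}.

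\begin{lem}\label{lem:bf}
Let $(M,h,\cG)$ and $(M',h',\cG')$ be locally flexible. Every affine homeomorphism $\iota\colon\cG\to\cG'$ with $h'\circ\iota=h$ extends to an affine homeomorphism $J\colon M\to M'$ with $h'\circ J=h$.
\end{lem}

\begin{proof}
Note that $h$ and $h'$ have the same maximum and that $\iota(\Mx)=M'_{\max}$. Call $\pi\in\Aff(M,\R^m)$ and $\pi'\in\Aff(M',\R^m)$ \emph{matched} if $P_\pi=P_{\pi'}$ and $\pi'\circ\iota=\pi$ on $\cG$.

Suppose $\pi,\pi'$ are matched, $a\in\Aff(M)$ and $\eps>0$. We claim that $(\pi,a)$ is matched with some $(\pi'',a')$ satisfying $\|\pi''-\pi'\|<\eps$. For $\lambda>0$ put
$$
\theta=(\pi',0),\qquad F=P_{(\pi,\lambda a)},\qquad\pi_0=(\pi,\lambda a)\circ\iota^{-1}.
$$
Then $\pi_0$ is compatible with $F$. Since $P_\theta=P_{(\pi,0)}$, both quantities in \eqref{eq:hyp} are at most $\lambda\|a\|$. For small $\lambda$, local flexibility of $M'$ gives a map $(\pi'',b)$ within $\eps$ of $\theta$ which is matched with $(\pi,\lambda a)$. The claim follows with $a'=b/\lambda$.

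Start from the zero functions and apply the claim alternately on the two sides, with $\eps=2^{-n}$ at step $n$. At odd steps append the terms of a dense sequence in $\Aff(M)$, and at even steps those of a dense sequence in $\Aff(M')$. Every coordinate converges uniformly, and the one appended at step $n$ subsequently moves by at most $2^{-n}$. We obtain continuous affine maps $\Pi\colon M\to\R^\N$ and $\Pi'\colon M'\to\R^\N$. Their coordinates are dense in $\Aff(M)$ and $\Aff(M')$, so both maps are injective.

Being matched is preserved by uniform limits and by discarding coordinates. Hence for every $k$ the first $k$ coordinates of $\Pi$ and $\Pi'$ are matched. By \eqref{eq:slices}, for each $s\in[0,c]$ the compact sets $\Pi(\{h\ge s\})$ and $\Pi'(\{h'\ge s\})$ have the same projection to every $\R^k$, so they are equal. Therefore $J=(\Pi')^{-1}\circ\Pi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
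In the last assertion necessity is clear. Sufficiency follows from Proposition \ref{prop:main} and Lemma \ref{lem:bf} with $\cG=\Mx$.

Example \ref{ex:systems} shows that (c) implies (b). Under (b), the proof of Theorem \ref{thm:main} applies to $(M,\bar h)$, and all pressure functions are admissible by \eqref{eq:slices}. By \eqref{eq:main}, the map $\Phi\mapsto P_\Phi$ sends each open ball onto an open ball of the same radius in $\cA_m$. This gives (a).

Assume (a). The function $\bar h$ is concave, since $\Hyp(\bar h)$ is the closure of the convex set $\Hyp(h)$. By \eqref{eq:slices} every $\widehat\Phi$ is constant on $\{\bar h=c\}$, so this set is a single point $\mu_*$. Let $\cG=\{\mu_*\}$. If $\pi_0$ is compatible with $F$, then $F$ is admissible, and every $\Psi$ with $P_\Psi=F$ satisfies $\widehat\Psi(\mu_*)=\nabla F(0)=\pi_0(\mu_*)$. Thus (a) and Lemma \ref{lem:potential} show that $(M,\bar h,\cG)$ is locally flexible. By Proposition \ref{prop:main}, so is $M(\{0,1\}^\Z)$ with the function $ch/\log2$ and its unique maximizer. Lemma \ref{lem:bf} gives (c).
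\end{proof}

We shall need the following embedding property. Its proof adapts Poulsen's construction \cite{Po} so as to keep track of entropy.

\begin{cor}\label{cor:embed}
Let $(M,h)$ be entropy-Poulsen and $\cG\supset\Mx$ a proper closed face. Let $(\Delta,g)$ be an entropy simplex and $\cG'\supset\Delta_{\max}$ a closed face. Every isomorphism $\cG'\to\cG$ extends to an isomorphism of $\Delta$ onto a closed face of $M$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:main} and Lemma \ref{lem:bf}, it suffices to realize $(\Delta,g)$ as a proper closed face of an entropy-Poulsen simplex $(M',h')$ with $M'_{\max}\subset\Delta$.

Put $\Delta_0=\Delta$. At step $n\ge1$ choose $(s_n,z_n)\in\Hyp(g|_{\Delta_{n-1}})$ with $s_n<c$. Let $\Delta_n$ be the join of $\Delta_{n-1}$ and a new point $e_n$, and extend $g$ affinely by $g(e_n)=s_n$. Let $p_n\colon\Delta_n\to\Delta_{n-1}$ be the affine retraction with $p_n(e_n)=z_n$. Then $g\le g\circ p_n$. By a diagonal enumeration we arrange that, for each $k$, the pairs $(s_n,z_n)$ with $n>k$ and $z_n\in\Delta_k$ are dense in $\Hyp(g|_{\Delta_k})$.

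The inverse limit $M'$ of $(\Delta_n,p_n)$ is a simplex \cite{DV}. For $x=(x_n)\in M'$ let $h'(x)=\lim g(x_n)$. The limit is decreasing, so $h'$ is affine and upper semi-continuous. We identify $\Delta_k$ with the closed face $\{x:x_n\in\Delta_k\text{ for all }n\ge k\}$, on which $h'=g$. In particular each $e_n$ is extreme in $M'$ and $h'(e_n)=s_n$. If $h'(x)=c$, then $g(x_n)=c$ for all $n$, which forces $x\in\Delta$.

Finally, let $(s,x)\in\Hyp(h')$ and $k\ge0$. Then $s\le g(x_k)$, so $(s,x_k)$ is approximated by pairs $(s_n,z_n)$ with $n>k$ and $z_n\in\Delta_k$. For such $n$ the $k$th coordinate of $e_n$ is $z_n$. Hence the points $(h'(e_n),e_n)$ are dense in $\Hyp(h')$.
\end{proof}

\section{Infinite-parameter pressure function}\label{sec:banach}

Lemma \ref{lem:potential} does not provide a linear choice of potentials, and so it does not suffice for Theorem \ref{thm:banach}. The next two lemmas, which hold for every system, take its place. The estimate \eqref{eq:square} below is of a kind familiar from square function inequalities for ergodic averages \cite{JOR}.

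\begin{lem}\label{lem:split}
Let $\phi\in C(X)$, and suppose $\widehat\phi=b_1+b_2$ with nonnegative $b_1,b_2\in\Aff(M)$. For every $\eps>0$ there are $\phi_1,\phi_2\in C(X)$ with
$$
\phi_1+\phi_2=\phi,\qquad\widehat\phi_i=b_i,\qquad|\phi_1|+|\phi_2|\le|\phi|+\eps .
$$
\end{lem}

\begin{proof}
Let $\eta=\eps/12$. By Lemma \ref{lem:potential} and \eqref{eq:avg} there are strictly positive $\psi_1,\psi_2\in C(X)$ with $\widehat\psi_i=b_i+\eta$. Put $\psi=\psi_1+\psi_2$ and fix an integer $k>7\|\psi\|^2/\eta^2$. We choose $n_0<\dots<n_{k+1}$ successively, so that the functions
$$
f_j=A_{n_j}\psi,\qquad\chi_j=\frac{A_{n_j}\psi_1}{A_{n_j}\psi}\colon X\to[0,1]
$$
satisfy
\begin{enumerate}[(1)]
\item $\|f_j-A_{n_j}\phi\|<3\eta$;
\item $\|A_{n_j}f_i-f_j\|<\|\psi\|/(8k)$ for $i<j$;
\item $\big|\int\chi_j\,(\phi-A_{n_{j-1}}\phi)\,d\mu\big|<\eta$ for all $\mu\in M$, if $j\ge1$.
\end{enumerate}
Conditions (1) and (2) hold for large $n_j$ by \eqref{eq:avg}, applied to $\psi-\phi$ and to $f_i-\psi$. As for (3), invariance of $\mu$ bounds the left side by $\|\phi\|\max_{g\in\Lambda_{n_{j-1}}}\|\chi_j\circ T_g-\chi_j\|$. This tends to $0$ as $n_j\to\infty$, because $A_{n_j}\psi\ge\min\psi>0$.

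Fix $\mu\in M$ and write $\|\cdot\|_2$ for the norm of $L^2(\mu)$. For $i\le j\le k$, expanding the square and using (2) gives
$$
\frac1{|\Lambda_{n_{j+1}}|}\sum_{g\in\Lambda_{n_{j+1}}}\|f_i\circ T_g-f_{j+1}\|_2^2\le\|f_i\|_2^2-\|f_{j+1}\|_2^2+\frac{\|\psi\|^2}{4k}.
$$
We apply this with $i=j-1$ and $i=j$. Since composition with $T_g$ is an isometry of $L^2(\mu)$, we get
$$
\|f_{j-1}-f_j\|_2^2\le2\|f_{j-1}\|_2^2+2\|f_j\|_2^2-4\|f_{j+1}\|_2^2+\|\psi\|^2/k .
$$
Summing over $j$ yields a bound which does not depend on $\mu$:
\begin{equation}\label{eq:square}
\sum_{j=1}^k\|f_{j-1}-f_j\|_2^2\le7\|\psi\|^2<k\eta^2 .
\end{equation}

Now $\int\chi_jf_j\,d\mu=b_1(\mu)+\eta$. So (1) and (3) give
$$
\Big|\int\chi_j\phi\,d\mu-b_1(\mu)\Big|\le5\eta+\|f_{j-1}-f_j\|_2 .
$$
Let $\chi=\frac1k\sum_{j=1}^k\chi_j$. By \eqref{eq:square} and the Cauchy--Schwarz inequality, $\|\widehat{\chi\phi}-b_1\|<6\eta$. Lemma \ref{lem:potential} provides $\xi$ with $\widehat\xi=b_1-\widehat{\chi\phi}$ and $\|\xi\|<6\eta$. Take $\phi_1=\chi\phi+\xi$ and $\phi_2=(1-\chi)\phi-\xi$.
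\end{proof}

\begin{lem}\label{lem:lift}
Let $E$ be a zero-dimensional compact metric space, $\pi\colon M\to\Prob(E)$ a continuous affine map, and $\eps>0$. There is a linear operator $R\colon C(E)\to C(X)$ with $\|R\|\le1+\eps$ such that $\int Rf\,d\mu=\int f\,d\pi(\mu)$ for all $f\in C(E)$ and $\mu\in M$.
\end{lem}

\begin{proof}
Take a finite or infinite sequence of clopen partitions of $E$ which starts with $\{E\}$ and generates the topology, each obtained from the previous one by splitting one atom in two. For clopen $C$, the function $b_C(\mu)=\pi(\mu)(C)$ is nonnegative, continuous and affine. Put $\phi_E=1$. When the $n$th splitting $C=C_1\cup C_2$ occurs, use Lemma \ref{lem:split} with error $2^{-n}\eps$ to write $\phi_C=\phi_{C_1}+\phi_{C_2}$ with $\widehat\phi_{C_i}=b_{C_i}$. For each of the partitions we then have $\sum_C|\phi_C|\le1+\eps$. So $R1_C=\phi_C$ defines an operator of norm at most $1+\eps$ on the locally constant functions. Extend it by continuity.
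\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
Let $D\subset\R^2$ be the closed Euclidean unit disc and put $\sigma(y)=c\sqrt{1-|y|^2}$. The function $F_0(t)=\sqrt{c^2+t_1^2+t_2^2}$ corresponds to the half-ellipsoid
$$
S(F_0)=\{(s,y):y\in D,\ 0\le s\le\sigma(y)\}.
$$
It is admissible, so (b) implies (a).

Assume (a), and let $P_\theta=F_0$ with $\theta\in\Aff(M,\R^2)$. By \eqref{eq:slices}, $h\le\sigma\circ\theta$ and for each $y\in D$ the set
$$
U_y=\{\mu:\theta(\mu)=y,\ h(\mu)=\sigma(y)\}
$$
is nonempty. It is a face, since $(\sigma(y),y)$ is an extreme point of $S(F_0)$. The union $U=\bigcup_yU_y=\{h\ge\sigma\circ\theta\}$ is closed.

Let $F$ be admissible on $B$, and define $S(F)\subset[0,c]\times B^*$ by \eqref{eq:SF}. Since $F$ is bounded near $0$, this set is bounded, and so it is compact and metrizable in the weak$^*$ topology. A continuous convex function has a supporting hyperplane at every point, so $F(t)=\max_{S(F)}(s+v\cdot t)$. In particular $F$ is Lipschitz, and \eqref{eq:SF} gives $\|v\|\le\Lip(F)$ on $S(F)$. By differentiability at $0$, exactly one point of $S(F)$ has $s=c$.

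Map the Cantor set continuously onto $S(F)$, and collapse the preimage of that point. We get a zero-dimensional compact metric space $E$ and a continuous surjection $e\mapsto(s(e),v(e))$ onto $S(F)$, with $s(e)=c$ for a single point $e_*$. Embed $\Prob(E)$ affinely as a compact subset of $\ell^2$. The sets
$$
K_a=\Big\{p\in\Prob(E):\int s\,dp\ge a\Big\},\qquad0\le a\le c,
$$
are the slices of a body, and $K_c=\{\delta_{e_*}\}$.

Let $\gamma$ be a continuous surjection from the circle $\partial D$ onto $\Prob(E)$. One is obtained by mapping a Cantor subset onto $\Prob(E)$ and interpolating linearly across the gaps. For $y\in D\setminus\{0\}$ let $f(y)$ be the point of $K_{\sigma(y)}$ nearest to $\gamma(y/|y|)$, and let $f(0)=\delta_{e_*}$. Nearest points in $\ell^2$ are unique and the slices vary continuously by Lemma \ref{lem:slices}, so $f$ is continuous. For each $e\in E$ there is $y\in D$ with $\sigma(y)=s(e)$ and $f(y)=\delta_e$.

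By Lemma \ref{lem:select}, the map $f\circ\theta$ on $U$ extends to a continuous affine map $\pi\colon M\to\Prob(E)$ with $\int s\,d\pi(\mu)\ge h(\mu)$. Take $R$ from Lemma \ref{lem:lift}, and let $\Phi t$ be the image under $R$ of the function $e\mapsto v(e)\cdot t$. Then $\|\Phi\|\le(1+\eps)\Lip(F)$, and
$$
h(\mu)+\int\Phi t\,d\mu\le\int_E\big(s(e)+v(e)\cdot t\big)\,d\pi(\mu)(e)\le F(t).
$$
Given $t$, choose $e$ with $s(e)+v(e)\cdot t=F(t)$, and choose $y$ for this $e$ as above. Every $\mu\in U_y$ gives equality. This proves (b).

It remains to verify (a) when there are entropy-Poulsen subsystems $Y_n$ with entropies $c_n\to c$. Each $M_n=M(Y_n)$ is a closed face of $M$. If some $c_n=c$, we realize $F_0$ on $M_n$ by Theorem \ref{thm:main} and extend by Lemma \ref{lem:select}. Otherwise we may assume that $c_n$ is strictly increasing, and we cut $S(F_0)$ into layers, much as in \cite{HLT}. Choose $0=s_0<s_1<\cdots$ with $s_n<c_n$ for $n\ge1$ and $s_n\to c$. Let $S_n$ be the part of $S(F_0)$ where $s_{n-1}\le s\le s_n$, and give $\Prob(S_n)$ the entropy function $p\mapsto\int s\,dp$.

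Let $\cG_n$ be the convex hull of $(M_n)_{\max}$ and $M_n\cap M_{n-1}$, where $M_0=\emptyset$. It is a closed face of $M_n$. Its extreme points lie in two proper closed faces, so it is proper by Lemma \ref{lem:avoid}. Apply Corollary \ref{cor:embed} to the join of $\cG_n$ and $\Prob(S_n)$. We obtain a closed face $\Delta_n\subset M_n\setminus M_{n-1}$ isomorphic to $\Prob(S_n)$. These faces are pairwise disjoint: consecutive ones by construction, and the others because their entropies differ. By upper semi-continuity of $h$, they accumulate only on $\Mx$. So $U'=\Mx\cup\bigcup_n\Delta_n$ is closed.

Define $\pi_0$ on $U'$ by $\pi_0(p)=\int y\,dp(s,y)$ on $\Delta_n\cong\Prob(S_n)$ and by $\pi_0=0$ on $\Mx$. Then $\pi_0(\mu)\in K_{h(\mu)}(F_0)$. The map $\pi_0$ is continuous, since $\pi_0(\Delta_n)\subset K_{s_{n-1}}(F_0)$ and these sets shrink to $\{0\}$. The extension $\pi$ from Lemma \ref{lem:select} satisfies $P_\pi\le F_0$. The body $S(P_\pi)$ contains every $S_n$, hence all of $S(F_0)$. So $P_\pi=F_0$, and Lemma \ref{lem:potential} finishes the proof.
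\end{proof}

\begin{rem}\label{rem:one}
Flexibility in one parameter does not imply (a). Downarowicz and Serafin \cite{DS} showed that every entropy simplex is that of some subshift. Take $\Prob([-1,1])$ with $h(p)=\int c(1-|x|)\,dp(x)$. Any $F\in\cA_1$ is realized by sending $\delta_x$ to the right endpoint of $K_{c(1-|x|)}(F)$ for $x\ge0$, and to the left endpoint for $x\le0$. However, only two ergodic measures have entropy $c/2$, whereas under (a) the disjoint closed faces $U_y$ would supply uncountably many.
\end{rem}

\section{Cardinality of equilibrium states}\label{sec:card}

Corollary \ref{cor:embed} places a prescribed simplex inside $M$. We now show that the equilibrium states can be confined to it for all values of the parameter at once. For results of this kind concerning a single potential, see \cite{IP}.

\begin{lem}\label{lem:confine}
Let $(M,h)$ be an entropy simplex, $\cG\supset\Mx$ a proper closed face and $\pi_0\in\Aff(\cG,\R^m)$. Put $F(t)=\max_\cG(h+t\cdot\pi_0)$. Then $\pi_0$ extends to $\pi\in\Aff(M,\R^m)$ such that $h(\mu)+t\cdot\pi(\mu)<F(t)$ for all $\mu\notin\cG$ and all $t$.
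\end{lem}

\begin{proof}
Let $\nu\notin\cG$ be extreme, so that $h(\nu)<c$. Apply Lemma \ref{lem:select} to the body $\{(s,v):s,v\ge0,\ s+v\le c\}$ and to $U=\cG\cup\{\nu\}$. We get $u_\nu\in\Aff(M)$ with $0\le u_\nu\le c-h$, $u_\nu=0$ on $\cG$, and $u_\nu(\nu)>0$. Countably many of the open sets $\{u_\nu>0\}$, say those with $\nu=\nu_n$, cover the extreme points outside $\cG$. Let $u=\sum_{n\ge1}2^{-n}u_{\nu_n}$. Its zero set is a closed face which contains $\cG$ and has all its extreme points in $\cG$. Hence it equals $\cG$.

Now $(M,h+u)$ is an entropy simplex with maximum $c$. Lemma \ref{lem:select}, applied to it and to $S(F)$, gives an extension $\pi$ with $h+u+t\cdot\pi\le F(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:card}]
Let $E$ be a compact metric space with a continuous surjection $e\mapsto(s(e),v(e))$ onto $S(F)$, such that $s(e)=c$ for just one $e$. By Corollary \ref{cor:embed}, $\Prob(E)$ with the entropy function $\int s\,dp$ is isomorphic to a closed face $\cG\supset\Mx$. This face is proper, because its extreme points are not dense in it. Apply Lemma \ref{lem:confine} to $\pi_0(p)=\int v\,dp$, and then Lemma \ref{lem:potential}. We obtain $\Phi$ with $P_\Phi=F$ such that the ergodic equilibrium states of $t\cdot\Phi$ are in bijection with
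$$
\{e\in E:s(e)+v(e)\cdot t=F(t)\}.
$$
If $F$ is differentiable at $t$, this set is the fibre of $E$ over the point
$$
z(t)=\big(F(t)-t\cdot\nabla F(t),\nabla F(t)\big).
$$
The choice $E=S(F)$ proves (i).

In (ii), the map $z$ is continuous and injective. Suppose $N$ satisfies the stated conditions. For $k\ge2$ write $\{N\ge k\}$ as the union of compact sets $\emptyset=C_{k,0}\subset C_{k,1}\subset\cdots$. For $j\ge1$ let $f_{k,j}\colon S(F)\to[0,2^{-k-j}]$ be continuous with zero set $z(C_{k,j-1})$. Let $(e_{k,j})$ be an orthonormal family in $\ell^2$, and put
$$
E=\big(S(F)\times\{0\}\big)\cup\bigcup_{k\ge2,\ j\ge1}\big\{(y,f_{k,j}(y)e_{k,j}):y\in z(C_{k,j})\big\}.
$$
This set is compact. Its fibre over $z(t)$ consists of $(z(t),0)$ and one further point for each integer $k$ with $2\le k\le N(t)$, coming from the least $j$ with $t\in C_{k,j}$. So the fibre has $N(t)$ points. In particular there is one point over $z(0)$, and the construction above applies.

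Conversely, suppose $\Phi$ realizes $N$. Then $N(0)=1$. The equilibrium states of $t\cdot\Phi$ form a closed face, and distinct ergodic measures are linearly independent. So $N(t)\ge k$ if and only if there are $k$ linearly independent equilibrium states. Fix a countable dense subset of $C(X)$. Then $N(t)\ge k$ exactly when, for some $\xi_1,\ldots,\xi_k$ in that subset and some $n\ge1$, there are equilibrium states $\mu_1,\ldots,\mu_k$ of $t\cdot\Phi$ with
$$
\Big|\det\Big(\int\xi_i\,d\mu_j\Big)_{i,j}\Big|\ge\frac1n .
$$
By upper semi-continuity of $h$, the pairs $(t,\mu)$ with $\mu$ an equilibrium state of $t\cdot\Phi$ form a closed set. Since $M$ is compact, the displayed condition defines a closed set of $t$ for fixed $\xi_i$ and $n$. Hence $\{N\ge k\}$ is $F_\sigma$.
\end{proof}

\section{Future Directions}\label{sec:future}

Unlike the potentials of \cite{KQ}, ours are not explicit, and we obtain no estimate for their modulus of continuity. In particular, we do not settle the problem, posed in \cite{KQ}, of describing the pressure functions of H\"older potentials. These are known to obey additional constraints \cite{MP}.

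\begin{q}
On a full shift, what is the best modulus of continuity of a potential realizing a given admissible function?
\end{q}

Theorem \ref{thm:class} makes no assumption on the entropy map, but Theorem \ref{thm:banach} does. Without upper semi-continuity there are new obstructions even to prescribing one equilibrium state \cite{He}.

\begin{q}
Are conditions (a) and (b) of Theorem \ref{thm:banach} equivalent for every system of finite positive entropy?
\end{q}

\end{document}
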